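# When is a \*-Hopf algebroid pair full?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs, Han and Majid showed that the Ehresmann–Schauenburg bialgebroid $\mathcal L(P,H)$ of a quantum principal \*-bundle forms a \*-Hopf algebroid pair, and that it is a full \*-Hopf algebroid if $H$ is commutative. We replace commutativity by a necessary and sufficient condition: the pair is full for every $P$ if and only if $H$ has a hermitian sovereign character. This covers every compact quantum group. For each individual bundle we classify all antipodes and all full \*-structures inducing the pair, and we give a finite-dimensional example with no antipode. We obtain a similar classification, with existence results and a counterexample, for Ghobadi's Hopf algebroid of a pivotal \*-calculus.

## 1. Introduction

We work over a field $k$, with $k=\mathbb C$ whenever involutions occur. Hopf algebras have bijective antipode $S$. Summation signs are usually omitted.

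Beggs, Han and Majid [BHM] introduced two notions of \*-structure on a Hopf algebroid: the *\*-Hopf algebroid pair* and the stronger *full \*-Hopf algebroid*. Their bar-category theorems for comodules and Yetter–Drinfeld modules [BHM, §§3.3–3.4] require the stronger one. We call a pair *full* if it is induced by a full \*-structure, and we call such a structure a *full lift*. Precise definitions are in §2. Two of the three families treated in [BHM] are obtained there, in general, only as pairs. We determine when they are full.

A nonzero right $H$-comodule algebra $P$, with coaction $\delta p=p_0\otimes p_1$, is *principal* if it is a faithfully flat $H$-Galois extension of $B=P^{coH}$. It is *\*-principal* if moreover $H$ is a Hopf \*-algebra, $P$ is a \*-algebra and $\delta$ is a \*-map. The first family is
$$\mathcal L(P,H)=(P\otimes P)^{coH}\subseteq P\otimes P^{op}.$$
The second is Ghobadi's Hopf algebroid $\mathcal{IIL}(\Omega)$ of a pivotal differential calculus [Gh].

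### Previously known results

* For \*-principal $P$, the bialgebroid $\mathcal L(P,H)$ forms a pair [BHM, §4.1]. It is a full \*-Hopf algebroid if $H$ is commutative [BHM, §3.2].
* Without involutions, the tensor flip is an antipode if $H$ is commutative [HLL, DLZ], and more generally if $S^2=\mathrm{id}$ (Chemla–Kowalzig [CK], using [DLZ]). Examples over the base $k$ show that $S^2=\mathrm{id}$ is not necessary [CK]. For coquasitriangular $H$ there is an antipode in a weaker sense [HM].
* If one antipode exists, the others are its twists [Bo]. Twists of $\mathcal L(P,H)$ correspond to comodule algebra automorphisms of $P$ [DLZ].
* $\mathcal{IIL}(\Omega)$ forms a pair [BHM, §5.6]. Ghobadi [Gh] gave a criterion for an antipode, without involutions, in terms of a divergence map on vector fields.

### New results

A character $\phi:H\to k$ is *sovereign* (cf. [Bi]) if
$$\phi(h_1)S^2(h_2)=h_1\phi(h_2).$$
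It is *hermitian* if $\phi(h^*)=\overline{\phi(Sh)}$.

**Theorem 1.**

1. Let $H$ be a Hopf \*-algebra. The pair on $\mathcal L(P,H)$ is full for every \*-principal $P$ if and only if $H$ has a hermitian sovereign character. This condition holds if $S^2=\mathrm{id}$, and for the Hopf \*-algebra of every compact quantum group.
2. Let $H$ be a Hopf algebra over any field. Then $\mathcal L(P,H)$ has an antipode for every principal $P$ if and only if $H$ has a sovereign character. If $H$ is a Hopf \*-algebra with no sovereign character, the counterexample can be chosen \*-principal.
3. There is a \*-principal $P$ such that $\mathcal L(P,H)$ is finite-dimensional and has no antipode.

An infinite-dimensional Hopf algebroid without antipode was given in [KR]. I know of no earlier finite-dimensional example.

Call an algebra automorphism $\sigma$ of $P$ *modular* if
$$\delta\sigma=(\sigma\otimes S^2)\delta .$$
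For $B=k$, Grunspan's map [Gr] is of this kind. Call $\sigma$ *real* if $\sigma(p^*)^*=\sigma^{-1}(p)$. For a functional $\phi$ on $H$, put $\sigma_\phi(p)=p_0\phi(p_1)$.

**Theorem 2.** Let $P$ be principal.

1. The antipodes of $\mathcal L(P,H)$ correspond bijectively to the modular automorphisms of $P$, by
$$\mathcal S_\sigma(p\otimes q)=q\otimes\sigma(p).$$
2. The antipodes with $\mathcal S^2=\mathrm{id}$ correspond bijectively to the sovereign characters of $H$, by $\sigma=\sigma_\phi$.
3. If $P$ is \*-principal, the full lifts correspond bijectively to the real modular automorphisms, with
$$(p\otimes q)^\star=\sigma^{-1}(p^*)\otimes q^*.$$
For a character $\phi$, the automorphism $\sigma_\phi$ is real if and only if $\phi$ is hermitian.

The terms in the next theorem are defined in §6.

**Theorem 3.** Let $(\Omega,d)$ be a \*-calculus on $A$ with a \*-compatible pivotal structure.

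1. The antipodes of $\mathcal{IIL}(\Omega)$ correspond bijectively to the data $(\kappa,\Upsilon)$ of a symmetry $\kappa$ and a $\kappa$-divergence $\Upsilon$. The full lifts correspond to those data for which $\kappa$ is real and $\Upsilon$ commutes with $\kappa\circ *$.
2. The pair is full if and only if some real symmetry admits a divergence.
3. The pair is full if the calculus is inner, or if $A$ is a finite-dimensional C\*-algebra. It is also full if $A$ is a right coideal \*-subalgebra of the Hopf \*-algebra of a compact quantum group, and the calculus and its pivotal structure are covariant.
4. There is an example, with $A$ the coordinate ring of an affine curve, that has no antipode.

## 2. Definitions and a general criterion

Let $(L,s,t,\Delta,\varepsilon)$ be a left bialgebroid over $B$, with $\Delta X=X_1\otimes X_2$. In $L\otimes_BL$ we have $t(b)X\otimes Y=X\otimes s(b)Y$. We call $L$ a *Hopf algebroid* if both Galois maps
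$$L\otimes_{t(B)}L\to L\otimes_BL,\quad X\otimes Y\mapsto X_1\otimes X_2Y,$$
$$L\otimes_{s(B)}L\to L\otimes_BL,\quad X\otimes Y\mapsto X_1Y\otimes X_2$$
are bijective. An *antipode* [BS] is an algebra anti-automorphism $\mathcal S$ with $\mathcal St=s$ and
$$\mathcal S(X_1)_1X_2\otimes\mathcal S(X_1)_2=1\otimes\mathcal SX,\tag{A1}$$
$$\mathcal S^{-1}(X_2)_1\otimes\mathcal S^{-1}(X_2)_2X_1=\mathcal S^{-1}X\otimes1.\tag{A2}$$
It makes $L$ a right bialgebroid over $B^{op}$, with $s_R=t$, $t_R=\mathcal S^{-1}t$, $\varepsilon_R=\varepsilon\mathcal S$ and
$$\Delta_RX=\mathcal S^{-1}((\mathcal SX)_2)\otimes\mathcal S^{-1}((\mathcal SX)_1).$$

Let $B$ be a \*-algebra. A *full \*-structure* [BHM, §3] consists of an antipode and a \*-algebra involution $\star$ on $L$ such that
$$s(b)^\star=t_R(b^*),\quad t(b)^\star=s_R(b^*),\quad \varepsilon_R(X^\star)=\varepsilon(X)^*,\quad \Delta_R(X^\star)=X_1^\star\otimes X_2^\star.\tag{1}$$

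A *conjugation* is an antilinear algebra automorphism $\theta$ of $L$ with $\theta^2=\mathrm{id}$ and
$$\theta s(b)=t(b^*),\quad \theta t(b)=s(b^*),\quad\varepsilon(\theta X)=\varepsilon(X)^*,\quad\Delta\theta X=\theta X_2\otimes\theta X_1.\tag{2}$$
A \*-Hopf algebroid pair $(L,R,\circledast,\Phi)$ of [BHM, §4.1] amounts to a Hopf algebroid with a conjugation. Indeed, $\Phi$ identifies $R$ with $L^{op}$, and $\theta=\Phi^{-1}\circledast$.

The pair that [BHM] attaches to a full \*-structure has $\theta=\mathcal S\circ\star$. (It is written there on $L^{cop}$, which has the same conjugations.) So a *full lift* of $\theta$ is a full \*-structure with $\mathcal S\circ\star=\theta$.

**Lemma 4.** The full lifts of $\theta$ correspond bijectively to the antipodes $\mathcal S$ with $(\mathcal S^{-1}\theta)^2=\mathrm{id}$.

*Proof.* We must take $\star=\mathcal S^{-1}\theta$, which is antilinear and antimultiplicative. After substituting the definitions of $s_R,t_R,\varepsilon_R,\Delta_R$, the four identities (1) become the four identities (2). Only the condition $\star^2=\mathrm{id}$ remains. ∎

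The link between antipodes and right module structures on the base is a known idea [KP, KM], and the first step of the next proof appears in [KK]. We need a version that allows an automorphism of the base and keeps track of $\theta$.

**Proposition 5.** Let $L$ be a Hopf algebroid. The assignment $\mathcal S\mapsto\ker(\varepsilon\mathcal S)$ is a bijection from antipodes to right ideals $K$ with
$$L=K\oplus s(B)=K\oplus t(B).$$
The full lifts of a conjugation $\theta$ correspond to those $K$ with $\theta K=K$.

*Proof.* Let $K$ be given. For a left module $W$, write $[w]$ for the class of $w$ in $W/KW$. For a left module $N$, the first Galois map gives a module isomorphism $L\otimes_{t(B)}N\cong L\otimes_BN$. Since $L/K$ is free on $[1]$ over $t(B)$, the map $n\mapsto[1\otimes n]$ is a bijection from $N$ to $(L\otimes_BN)/K(L\otimes_BN)$. In the same way, $n\mapsto[n\otimes1]$ is a bijection onto the quotient of $N\otimes_BL$.

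Taking $N=L$, we can therefore define a linear bijection $\mathcal S=\mathcal S_K$ by
$$[X\otimes1]=[1\otimes\mathcal SX].$$
Clearly $\mathcal St=s$. Applying the module map $L\to N$, $Y\mapsto Yn$, in either leg gives
$$[X\otimes n]=[1\otimes\mathcal S(X)n],\qquad [Xn\otimes1]=[n\otimes\mathcal SX].\tag{3}$$
Hence $[XY\otimes1]=[Y\otimes\mathcal SX]=[1\otimes\mathcal S(Y)\mathcal S(X)]$, and $\mathcal S$ is antimultiplicative. With $N=L\otimes_BL$, (3) gives
$$[1\otimes\mathcal S(X_1)_1X_2\otimes\mathcal S(X_1)_2]=[X_1\otimes X_2\otimes1]=[1\otimes1\otimes\mathcal SX],$$
$$[\mathcal S^{-1}(X_2)_1\otimes\mathcal S^{-1}(X_2)_2X_1\otimes1]=[1\otimes X_1\otimes X_2]=[\mathcal S^{-1}X\otimes1\otimes1].$$
These imply (A1) and (A2). With $N=B$, (3) gives $X-t\varepsilon\mathcal S(X)\in K$. So $K=\ker\varepsilon\mathcal S$.

Conversely, let $\mathcal S$ be an antipode. Applying the counit to (A1) and (A2) gives
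$$\mathcal S(X_1)X_2=t\varepsilon\mathcal S(X),\qquad \mathcal S^{-1}(X_2)X_1=s\varepsilon\mathcal S^{-1}(X).$$
Taking $X=s(b)$ in the first identity and $X=t(b)$ in the second shows $\mathcal S(s(B))=t(B)$. The left ideal $\ker\varepsilon$ is complementary to both $s(B)$ and $t(B)$. Hence so is the right ideal $K=\mathcal S^{-1}(\ker\varepsilon)$. By the first identity, the map $X\otimes Y\mapsto\mathcal S(X)Y$ kills $K(L\otimes_BL)$. Applying it to the equation defining $\mathcal S_K$ gives $\mathcal S=\mathcal S_K$.

Finally, applying $X\otimes Y\mapsto\theta Y\otimes\theta X$ to that defining equation gives $\mathcal S_{\theta K}=\theta\mathcal S_K^{-1}\theta$. The last assertion now follows from Lemma 4. ∎

Recall that $L$ acts on $B$ by $X\triangleright b=\varepsilon(Xs(b))$. Thus $\operatorname{Hom}_k(B,k)$ is a right $L$-module.

**Corollary 6.** Let $L$ be a Hopf algebroid with a conjugation $\theta$. Let $\psi:B\to\mathbb C$ be linear with $\psi(b^*)=\overline{\psi(b)}$. Suppose that $a\mapsto\psi(a\,\cdot)$ is injective and that its image is an $L$-submodule. Then $\theta$ has a full lift. In particular, every \*-Hopf algebroid pair over a finite-dimensional C\*-algebra is full.

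*Proof.* The annihilator of $\psi$ is the right ideal
$$K=\{X:\psi\varepsilon(XY)=0\text{ for all }Y\in L\}.$$
It is $\theta$-stable by (2). The hypothesis gives $L=K\oplus s(B)$, and applying $\theta$ gives $L=K\oplus t(B)$. For the last claim, take a faithful state. ∎

## 3. Proof of Theorem 2

We use the following results of Schneider [Sch, Theorem I] and Doi [Do].

* A comodule algebra $P\neq0$ is principal if and only if it is an injective comodule and $(P\otimes1)\delta(P)=P\otimes H$.
* Injectivity of $P$ is equivalent to the existence of a unital colinear map $H\to P$.
* For principal $P$, taking coinvariants is an equivalence from relative Hopf modules $\mathcal M_P^H$ to right $B$-modules, with inverse $-\otimes_BP$.

In particular, a comodule algebra containing a principal one unitally is principal.

Let $P$ be principal and $L=\mathcal L(P,H)$. We have $s(b)=b\otimes1$, $t(b)=1\otimes b$, $\varepsilon(p\otimes q)=pq$, and
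$$\Delta(p\otimes q)=p_0\otimes p_1^{\langle1\rangle}\otimes_Bp_1^{\langle2\rangle}\otimes q .$$
Here $h^{\langle1\rangle}\otimes_Bh^{\langle2\rangle}$ is the preimage of $1\otimes h$ under the canonical map $q\otimes_Br\mapsto qr_0\otimes r_1$. In the \*-case, the pair of [BHM] has $\theta(p\otimes q)=q^*\otimes p^*$. As for any two comodules, coinvariance can be written as
$$p\otimes q\in L\iff p_0\otimes q\otimes Sp_1=p\otimes q_0\otimes q_1.\tag{4}$$

Regard $P\otimes P$ as a relative Hopf module, with the diagonal coaction and the action on the last leg. Schneider's theorem gives a bijection
$$L\otimes_BP\to P\otimes P,\qquad(p\otimes q)\otimes r\mapsto p\otimes qr.\tag{5}$$
From (5) and the Galois condition we get two cancellation rules for a linear map $f$:

* **(C1)** If $f(p)\otimes q=0$ for all $p\otimes q\in L$, then $f=0$ on $P$.
* **(C2)** If $p_0\otimes f(p_1)=0$ for all $p\in P$, then $f=0$ on $H$.

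**Lemma 7.** The map
$$j:L\otimes_BL\to P^{\otimes3},\qquad (p\otimes q)\otimes(u\otimes v)\mapsto p\otimes qu\otimes v,$$
is injective, and $j\Delta(p\otimes q)=p\otimes1\otimes q$.

*Proof.* For a right $B$-module $M$, consider the natural map $M\otimes_BL\to(M\otimes_BP\otimes P)^{coH}$. It is bijective for free $M$, and both sides are right exact in $M$. So it is always bijective. Take $M=L$ and apply (5). The formula for $j\Delta$ follows from $h^{\langle1\rangle}h^{\langle2\rangle}=\varepsilon(h)1$. ∎

Suppose $j(Z)=a\otimes b\otimes c$ and $Y=u\otimes v\in L$. Directly from the definition,
$$j(Z(Y\otimes1))=au\otimes vb\otimes c,\qquad j(Z(1\otimes Y))=a\otimes bu\otimes vc.\tag{6}$$

### Part 1

We begin with two observations.

First, let $\sigma:P\to P$ be any linear map and let $p\otimes q\in L$. By (4), $q\otimes\sigma p$ lies in $L$ if and only if $q\otimes\sigma(p_0)\otimes S^2p_1=q\otimes\delta\sigma p$. By (C1), therefore, $\mathcal S_\sigma(L)\subseteq L$ if and only if $\delta\sigma=(\sigma\otimes S^2)\delta$.

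Suppose this holds, and let $P'$ be $P$ with the coaction $(\mathrm{id}\otimes S^{-2})\delta$. Then $\sigma\otimes\mathrm{id}:P\otimes P\to P'\otimes P$ is a morphism in $\mathcal M_P^H$. By (4), $(P'\otimes P)^{coH}$ is the flip of $L$. So, by Schneider's equivalence, $\mathcal S_\sigma:L\to L$ is bijective if and only if $\sigma$ is.

Second, let $\mathcal S$ be any anti-automorphism of $L$ with $\mathcal St=s$. By (5), it extends to a linear map $T:P\otimes P\to P\otimes P$ given by
$$T(p\otimes qr)=\mathcal S(p\otimes q)(r\otimes1)\qquad(p\otimes q\in L,\ r\in P).$$
Let $\tau_{23}$ exchange the last two legs of $P^{\otimes 3}$. By Lemma 7 and (6),
$$j\big(\mathcal S(X)_1Y\otimes\mathcal S(X)_2\big)=\tau_{23}(T\otimes\mathrm{id})\,j(X\otimes Y).$$
So (A1) is equivalent to
$$\tau_{23}\big(T(p\otimes1)\otimes q\big)=1\otimes\mathcal S(p\otimes q)\quad\text{for all }p\otimes q\in L.\tag{7}$$

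Now let $\sigma$ be modular. Then $\mathcal S=\mathcal S_\sigma$ is an anti-automorphism of $L$ with $\mathcal St=s$. Here $T(p\otimes q)=q\otimes\sigma p$ on all of $P\otimes P$, so (7) holds.

For (A2), note that $\mathcal S^{-1}(u\otimes v)=\sigma^{-1}v\otimes u$. By (6), $j(\mathcal S^{-1}(Y)_1\otimes\mathcal S^{-1}(Y)_2X)$ is the image of $j(X\otimes Y)$ under $a\otimes b\otimes c\mapsto\sigma^{-1}c\otimes a\otimes b$. This map sends $j\Delta(p\otimes q)$ to $\sigma^{-1}q\otimes p\otimes1=j(\mathcal S^{-1}(p\otimes q)\otimes1)$. This proves (A2).

Conversely, let $\mathcal S$ be an antipode. Project the first leg of (7) to $P/k1$ and use (C1). This shows that $T(p\otimes1)=1\otimes\sigma(p)$ for a linear map $\sigma$ with $\sigma(1)=1$. Then (7) says that $\mathcal S=\mathcal S_\sigma$. By the first observation, $\sigma$ is bijective and $\delta\sigma=(\sigma\otimes S^2)\delta$.

Antimultiplicativity of $\mathcal S$ gives
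$$\big(\sigma(pp')-\sigma(p)\sigma(p')\big)\otimes q'q=0\qquad(p\otimes q,\ p'\otimes q'\in L).$$
By (5), we may replace $p\otimes q$ by $p\otimes1$ with $p\in P$ arbitrary. Then (C1) shows that $\sigma$ is multiplicative. Uniqueness of $\sigma$ also follows from (C1).

### Part 2

If $\phi$ is a character, then $\sigma_\phi$ is an automorphism with inverse $\sigma_{\phi S}$. By (C2), $\sigma_\phi$ determines $\phi$, and it is modular if and only if $\phi$ is sovereign. In general $\mathcal S_\sigma^2=(\sigma\otimes\sigma)|_L$. For $\sigma=\sigma_\phi$ this is the identity, because $p_0\otimes q_0\,\phi(p_1q_1)=p\otimes q$ on $L$.

Conversely, suppose that $\sigma$ is modular and that $\sigma\otimes\sigma$ is the identity on $L$. Then $\sigma$ fixes $B$ pointwise. The two maps $P\otimes P\otimes_BP\to P\otimes P$ given by
$$p\otimes q\otimes r\mapsto\sigma(p)\otimes qr,\qquad p\otimes q\otimes r\mapsto p\otimes\sigma^{-1}(q)r$$
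agree on the image of $L\otimes_BP$.

This image contains $p_0\otimes p_1^{\langle1\rangle}\otimes_Bp_1^{\langle2\rangle}$ for every $p\in P$. To see this, use (5) to write $p\otimes1=p'\otimes q'r$ with $p'\otimes q'\in L$. Applying the diagonal coaction gives $p_0\otimes1\otimes p_1=p'\otimes q'r_0\otimes r_1$. Now invert the canonical map in the last two legs.

Consequently $\sigma(p)\otimes1=p_0\otimes\sigma^{-1}(p_1^{\langle1\rangle})p_1^{\langle2\rangle}$. Applying a unital functional to the second leg gives $\sigma=\sigma_\phi$ for a unital functional $\phi$ on $H$. Multiplicativity of $\sigma$ reads
$$p_0q_0\big(\phi(p_1q_1)-\phi(p_1)\phi(q_1)\big)=0 .$$
By the Galois condition, we may replace $p_0\otimes p_1$ by $1\otimes h$. Then (C2) shows that $\phi$ is a character. It is sovereign because $\sigma$ is modular.

### Part 3

We have $\mathcal S_\sigma^{-1}\theta(p\otimes q)=\sigma^{-1}(p^*)\otimes q^*$. By (C1), this map is an involution if and only if $\sigma$ is real. Now apply Lemma 4.

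Finally, $\sigma_\phi(p^*)^*=p_0\overline{\phi(p_1^*)}$ and $\sigma_\phi^{-1}(p)=p_0\phi(Sp_1)$. By (C2), these agree if and only if $\phi$ is hermitian. ∎

### Compact quantum groups

Theorem 2 proves the "if" statements of Theorem 1. When $S^2=\mathrm{id}$, the counit is a hermitian sovereign character.

For a compact quantum group, the Woronowicz characters $f_z$, $z\in\mathbb C$, satisfy [Wo; KS, Ch. 11]
$$f_0=\varepsilon,\quad f_z*f_w=f_{z+w},\quad f_z(h^*)=\overline{f_{-\bar z}(h)},\quad S^2h=f_1(h_1)h_2f_{-1}(h_3).$$
So $f_{-1}$ is hermitian and sovereign. Every \*-principal $P$ therefore gives a full \*-Hopf algebroid, with
$$\mathcal S(p\otimes q)=q\otimes p_0f_{-1}(p_1),\qquad(p\otimes q)^\star=p_0^*f_1(p_1^*)\otimes q^*,\qquad \mathcal S^2=\mathrm{id}.$$
The same identities show that $p\otimes q\mapsto p_0f_{-1/2}(p_1)\otimes q$ embeds $(L,\star)$ as a \*-subalgebra of $P\otimes P^{op}$.

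## 4. Necessity in Theorem 1

We construct a bundle whose modular automorphisms, if there are any, force $H$ to have a sovereign character. The plain case and the \*-case are treated together. The first lemma prevents a grouplike element from playing the role of the character.

**Lemma 8.** There is a principal $Q$ such that every unit $u\in Q$ with $\delta u\in u\otimes H$ is coinvariant. If $H$ is a Hopf \*-algebra, $Q$ can be chosen \*-principal.

*Proof.* Let $C=\operatorname{Hom}_k(H,k)$ be the convolution algebra. It is an $H$-module algebra by $(h\triangleright c)(l)=c(lh)$.

Choose a right colinear projection $\pi$ of $H$ onto an injective hull of $k1$, and put $e=\varepsilon\pi\in C$. Then $\pi(h)=e(h_1)h_2$, so $e$ is idempotent and $e(1)=1$. The image of $\pi$ has socle $k1$, so $e(g)=0$ for every grouplike $g\ne1$. Put
$$f=\operatorname{diag}(1,e),\qquad Q=fM_2(C\#H)f.$$

As a comodule, $Q$ is a direct summand of a cofree comodule, so it is injective. Let $a_1=b_1=E_{11}$, $a_2=eE_{21}$ and $b_2=eE_{12}$. Then $a_iH$ and $Hb_i$ lie in $Q$, and
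$$\sum_i(a_iS(h_1)\otimes1)\,\delta(h_2b_i)=f\otimes h .$$
Hence $Q$ is principal.

Let $u\in Q$ be a unit with $\delta u=u\otimes g$. Then $g$ is grouplike, and $u=Ug$ and $u^{-1}=g^{-1}U'$ with $U,U'\in M_2(C)$. Thus
$$UU'=\operatorname{diag}(1,e),\qquad U'U=\operatorname{diag}(1,g\triangleright e).$$
Apply the character of $C$ given by evaluation at $1$. The first product becomes the identity matrix, hence so does the second. So $e(g)=1$, and $g=1$.

In the \*-case, let $\overline Q$ be the conjugate opposite algebra, with $\delta\bar q=\overline{q_0}\otimes q_1^*$. A unital colinear map $\gamma:H\to Q$ gives one for $\overline Q$, namely $h\mapsto\overline{\gamma(h^*)}$. The Galois condition for $\overline Q$ says that $\delta(Q)(Q\otimes1)=Q\otimes H$. This follows from the condition for $Q$ by applying the bijection $q\otimes h\mapsto q_0\otimes q_1Sh$. Now take $Q\times\overline Q$ with the exchange involution. ∎

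An ideal $I$ is *costable* if $\delta I\subseteq I\otimes H$. The second lemma forces automorphisms to preserve any prescribed costable ideals.

**Lemma 9.** Let $R$ be principal, and let $(I_\alpha)$ be a family of proper costable ideals. There are a principal $P$ and a surjection of comodule algebras $P\to R$ with the following property: every algebra automorphism of $P$ descends to an automorphism of $R$ mapping each $I_\alpha$ onto itself.

If $R$ is \*-principal and the $I_\alpha$ are \*-ideals, then $P$ can be chosen \*-principal and $P\to R$ a \*-map.

*Proof.* Add two copies of the zero ideal to the family. Choose pairwise distinct infinite cardinals $\mathfrak m_\alpha\ge\dim R$. Let $C_\alpha$ be the polynomial algebra over $R/I_\alpha$ in $\mathfrak m_\alpha$ central variables. Let $N_\alpha\subset C_\alpha$ be the ideal of polynomials without constant term. Put
$$P=R\oplus\bigoplus_\alpha N_\alpha,$$
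where $R$ acts on $N_\alpha$ through $R/I_\alpha$ and $N_\alpha N_\beta=0$ for $\alpha\ne\beta$. Declare the variables coinvariant, and self-adjoint in the \*-case. Since $P$ contains $R$, it is principal.

Define $\pi_\alpha:P\to C_\alpha$ by $r+\sum n_\beta\mapsto(r+I_\alpha)+n_\alpha$. We have $\dim N_\alpha=\mathfrak m_\alpha$. If $\pi_\alpha(p)\neq0$, then $pN_\alpha=\pi_\alpha(p)N_\alpha$ also has dimension $\mathfrak m_\alpha$, as one sees by multiplying by the variables that do not occur in $\pi_\alpha(p)$. In particular, the left annihilator of $N_\alpha$ is $\ker\pi_\alpha$.

Call an ideal *$\mathfrak m$-pure* if every nonzero ideal of $P$ contained in it has dimension $\mathfrak m$. By the preceding paragraph, $N_\alpha$ is $\mathfrak m_\alpha$-pure. Let $J$ be any $\mathfrak m_\alpha$-pure ideal. For $\beta\neq\alpha$ we have $JN_\beta\subseteq J\cap N_\beta=0$, so $\pi_\beta(J)=0$. Since $I_\beta=0$ for some $\beta\neq\alpha$, it follows that $J\subseteq N_\alpha$.

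Thus $N_\alpha$ is the largest $\mathfrak m_\alpha$-pure ideal. Every automorphism of $P$ therefore maps $N_\alpha$ and $\ker\pi_\alpha$ onto themselves. So it descends to $R=P/\bigoplus N_\alpha$, where the image of $\ker\pi_\alpha$ is $I_\alpha$. ∎

### Proof of Theorem 1(1) and (2)

Take $Q$ from Lemma 8. Let $R$ be the free product of $Q$ and $k\langle x,y\rangle$, where $x,y$ are coinvariant, and self-adjoint in the \*-case. Grade $R$ by total degree in $x,y$. Apply Lemma 9 to all proper homogeneous costable ideals of $R$, taking only the \*-ideals in the \*-case. This produces $P$.

Suppose that $\mathcal L(P,H)$ has an antipode. By Theorem 2 and Lemma 9, $R$ has a modular automorphism $\sigma$ mapping each of these ideals onto itself. If the pair is full, we may take $\sigma$ real.

Since $\sigma$ preserves the ideal $(x,y)$ and its powers, we can replace it by the associated graded automorphism. This preserves modularity, reality and the invariance of homogeneous ideals. So we assume that $\sigma$ is graded. In particular $\sigma(Q)=Q$.

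**Step 1: the action on $x$.** Let $Q\otimes Q^{op}$ act on $R$ by $(p\otimes q)\cdot r=prq$. The degree-one part of $R$ is free on $x,y$. Put $L=\mathcal L(Q,H)$. Then $X\cdot x$ is coinvariant if and only if $X\in L$.

Invariance of the ideals $(x)$ and $(y)$ gives
$$\sigma x=G\cdot x,\qquad \sigma y=G'\cdot y,\qquad\sigma^{-1}x=F\cdot x,\qquad\text{with } G,G',F\in L.$$
Let $X\in L$, with $\theta X=X$ in the \*-case. The ideal $(y-X\cdot x)$ belongs to our family. Its degree-one part is $\{Z\cdot y-ZX\cdot x:Z\in Q\otimes Q^{op}\}$, so its invariance gives $(\sigma\otimes\sigma)(X)\,G=G'X$. Taking $X=1$ gives $G=G'$. In the \*-case, the $\theta$-fixed elements span $L$. So in both cases
$$(\sigma\otimes\sigma)(X)\,G=GX\qquad\text{for all }X\in L.\tag{8}$$
From $\sigma\sigma^{-1}x=x$ we get $(\sigma\otimes\sigma)(F)\,G=1$. By (8), $GF=1$.

**Step 2: $G$ is a simple tensor.** Write
$$G=\sum_{i=1}^nu_i\otimes v_i,\qquad F=\sum_{l=1}^mu'_l\otimes v'_l,$$
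with each of the four families linearly independent. Invariance of the ideal $(x^2)$ gives
$$\sum_{i,j}u_i\,x\,v_iu_j\,x\,v_j\in Qx^2Q .$$
Since $QxQxQ\cong Q^{\otimes3}$, each $c_{ij}=v_iu_j$ is a scalar.

Put $a=G\cdot1=\sum u_iv_i$ and $b=F\cdot1\in Q^{coH}$. By (8) with $X=b\otimes1$,
$$1=GF\cdot1=G\cdot b=\sigma(b)a .$$
So the elements $au_j=\sum_iu_ic_{ij}$ are linearly independent, and the matrix $(c_{ij})$ is invertible.

It follows that either of the relations $\sum u_iq_i=0$ and $\sum q_iv_i=0$, with $q_i\in Q$, forces all $q_i=0$. Hence both families $(u_iu'_l)$ and $(v'_lv_i)$ are linearly independent. But
$$1\otimes1=GF=\sum_{i,l} u_iu'_l\otimes v'_lv_i$$
has tensor rank one. So $n=m=1$. The element $u=u_1$ then has both a left and a right inverse, and
$$G=c\,u\otimes u^{-1},\qquad c\in k^\times.$$

**Step 3: the character.** Since $G\in L$, (4) gives $\delta u\in u\otimes H$. By the choice of $Q$, the unit $u$ is coinvariant. So $\rho(q)=u^{-1}\sigma(q)u$ is a modular automorphism of $Q$. Equation (8) says that $\rho\otimes\rho$ is the identity on $L$. By Theorem 2(2), $\rho=\sigma_\phi$ for a sovereign character $\phi$.

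Reality has not been used so far. Theorem 1(2) is therefore proved, including its last sentence.

**Step 4: reality.** Suppose that $\sigma$ is real. We have $\sigma x=c\,uxu^{-1}$, and $\sigma$ acts on $Q^{coH}$ by conjugation by $u$. Hence
$$x=\sigma(\sigma(x)^*)=|c|^2\,u(u^*)^{-1}\,x\,u^*u^{-1}.$$
So $u(u^*)^{-1}$ is a scalar. For $q\in Q$ we then have
$$q^*=\sigma(\sigma(q)^*)=u(u^*)^{-1}\rho(\rho(q)^*)\,u^*u^{-1}=\rho(\rho(q)^*).$$
Thus $\rho$ is real, and $\phi$ is hermitian by Theorem 2(3). This proves Theorem 1(1). ∎

**Remark.** The word "hermitian" cannot be omitted. Consider the Hopf \*-algebra generated by a unitary grouplike $g$ with $g^4=1$ and an element $x$ with $gx=ixg$ and $\Delta x=x\otimes1+g^2\otimes x$. Its sovereign characters are given by $\phi(x)=\phi(x^*)=0$ and $\phi(g)=\pm i$. Neither is hermitian.

## 5. A finite-dimensional counterexample

We prove Theorem 1(3). Let $\zeta=e^{2\pi i/8}$. Let $H$ be generated by $g,x,y$, with relations
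$$g^8=1,\quad x^8=y^2=0,\quad gx=\zeta xg,\quad gy=\zeta^{-2}yg,\quad xy=\zeta^{-2}yx$$
and coproduct
$$\Delta g=g\otimes g,\quad\Delta x=x\otimes1+g\otimes x,\quad\Delta y=y\otimes1+g^2\otimes y.$$
This Hopf algebra has dimension $128$. Up to reversing the coproduct, it is one of Halbig's generalised Taft algebras without a pair in involution [Ha]. We have $S^2x=\zeta^{-1}x$ and $S^2y=-y$. Declaring $g,x,y$ self-adjoint makes $H$ a Hopf \*-algebra.

Let $V$ have basis $v_0,v_1,v_2,v_4,v_5,v_6$. Put $g\triangleright v_j=\zeta^jv_j$ and
$$x\triangleright v_j=ie^{\pi ij/8}v_{j+1}\quad (j=0,1,4,5),\qquad y\triangleright v_0=iv_6,\qquad y\triangleright v_4=iv_2.$$
All other values of $x$ and $y$ on the basis are zero. Then $xy$, $yx$, $y^2$ and $x^3$ act as zero, and $V$ is an $H$-module.

Let $B=\mathbb C1\oplus V$, with $V^2=0$ and $v_j^*=v_j$. The phases above are chosen so that $(h\triangleright b)^*=S(h)^*\triangleright b^*$ for $h=g,x,y$, and hence for all $h$. So $P=B\#H$ is \*-principal. By (5), $\dim\mathcal L(P,H)=7^2\cdot128=6272$.

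Suppose that $\sigma$ is a modular automorphism of $P$. It preserves $B$ and its radical $V$. So it induces a modular automorphism $\sigma_0$ of $H=P/VH$. Necessarily $\sigma_0(h)=\chi(h_1)S^2h_2$, where $\chi=\varepsilon\sigma_0$ is a character. Characters of $H$ kill $x$ and $y$. With $\lambda=\chi(g)$, we obtain
$$\sigma_0g=\lambda g,\qquad\sigma_0x=\lambda\zeta^{-1}x,\qquad\sigma_0y=-\lambda^2y.$$

In $P$ we have, for $v\in V$,
$$g\triangleright v=gvg^{-1},\qquad x\triangleright v=xv-(g\triangleright v)x,\qquad y\triangleright v=yv-(g^2\triangleright v)y.$$
Since $(VH)^2=0$, the operator $\gamma=\sigma|_V$ therefore satisfies
$$\gamma g=g\gamma,\qquad \gamma x=\lambda\zeta^{-1}x\gamma,\qquad\gamma y=-\lambda^2y\gamma.$$
The first relation gives $\gamma v_j=c_jv_j$ with $c_j\neq0$. The second gives $c_2c_6=\lambda^4\zeta^{-4}c_0c_4$, and the third gives $c_2c_6=\lambda^4c_0c_4$. This is impossible, since $\zeta^4=-1$. By Theorem 2(1), $\mathcal L(P,H)$ has no antipode. ∎

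## 6. Ghobadi's Hopf algebroid

Let $(\Omega,d)$ be a first-order \*-calculus on $A$. A *pivotal structure* is a bimodule $\mathfrak X$ that is both a left and a right dual of $\Omega$. We write both evaluations as $\langle\ ,\ \rangle$, and the coevaluations as $\omega_i\otimes x_i$ and $y_j\otimes\eta_j$. Thus
$$\omega=\omega_i\langle x_i,\omega\rangle=\langle\omega,y_j\rangle\eta_j,\qquad x=\langle x,\omega_i\rangle x_i=y_j\langle\eta_j,x\rangle .$$
The structure is *\*-compatible* if $\mathfrak X$ is a \*-bimodule with $\langle x,\omega\rangle^*=\langle\omega^*,x^*\rangle$.

The Hopf algebroid $L=\mathcal{IIL}(\Omega)$ of [Gh] and [BHM, §5] is the $A\otimes A^{op}$-ring generated by symbols $T(x,\omega)$, $U(\omega,x)$ and $D_x$, linear in each argument. The relations are
$$s(a)t(b)\,T(x,\omega)\,s(a')t(b')=T(axa',b'\omega b),\qquad s(a)t(b)\,U(\omega,x)\,s(a')t(b')=U(a\omega a',b'xb),\tag{9}$$
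$$U(\omega_i,x)T(x_i,\omega)=t\langle\omega,x\rangle,\qquad T(y_j,\omega)U(\eta_j,x)=t\langle x,\omega\rangle,\tag{10}$$
$$T(x,\eta_j)U(\omega,y_j)=s\langle x,\omega\rangle,\qquad U(\omega,x_i)T(x,\omega_i)=s\langle\omega,x\rangle,\tag{11}$$
$$s(a)D_x=D_{ax},\qquad D_xs(a)=D_{xa}+s\langle x,da\rangle,\qquad D_xt(a)=t(a)D_x+T(x,da).\tag{12}$$
The counit sends the three kinds of generator to $\langle x,\omega\rangle$, $\langle\omega,x\rangle$ and $0$. The pair of [BHM, §§5.5–5.6] has
$$\theta T(x,\omega)=U(\omega^*,x^*),\qquad\theta D_x=U(\omega_i,x^*)D_{x_i}.$$

A *symmetry* $\kappa$ consists of an automorphism of $A$ and linear bijections of $\Omega$ and $\mathfrak X$, which together preserve the bimodule actions and both evaluations. It need not commute with $d$. It is *real* if $\dagger=\kappa\circ *$ is an involution on $A$, $\Omega$ and $\mathfrak X$.

A *$\kappa$-divergence* is a linear map $\Upsilon:\mathfrak X\to A$ with
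$$\Upsilon(xa)=\Upsilon(x)a+\langle x,da\rangle,\qquad\Upsilon(\kappa(a)x)=\kappa(a)\Upsilon(x)+\langle\kappa(da),x\rangle.\tag{13}$$
This is a twisted version of the map used by Ghobadi.

### Proof of Theorem 3(1)

Let $K$ be a right ideal as in Proposition 5, and identify $L/K$ with $A$ through $s$. In this way, antipodes correspond to right $L$-module structures on $A$ such that $n\triangleleft s(a)=na$ and the map $\kappa(a)=1\triangleleft t(a)$ is bijective. For such a structure, $n\triangleleft t(a)=\kappa(a)n$, and $\kappa$ is an algebra automorphism.

By (9), $1\triangleleft T(x,\omega)$ is right $A$-linear in $x$, and $1\triangleleft U(\omega,x)$ is right $A$-linear in $\omega$. Using the dualities and $n=1\triangleleft s(n)$, we see that the action has the form
$$n\triangleleft T(x,\omega)=\langle\kappa\omega,nx\rangle,\qquad n\triangleleft U(\omega,x)=\langle\kappa x,n\omega\rangle,\qquad n\triangleleft D_x=-\Upsilon(nx),\tag{14}$$
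for unique linear maps $\kappa:\Omega\to\Omega$, $\kappa:\mathfrak X\to\mathfrak X$ and $\Upsilon:\mathfrak X\to A$. We determine when (14) respects the relations.

* Relations (9) say exactly that $\kappa(a\omega b)=\kappa(a)\kappa(\omega)\kappa(b)$, and likewise on $\mathfrak X$.
* The left sides of (10) send $n$ to $\langle\kappa\omega,\kappa x\rangle n$ and $\langle\kappa x,\kappa\omega\rangle n$. So (10) says that $\kappa$ preserves both evaluations. This forces $\kappa$ to be injective on $\Omega$ and $\mathfrak X$.
* Relations (11) say that $\kappa(y_j)\langle\kappa\eta_j,x\rangle=x$ and $\kappa(\omega_i)\langle\kappa x_i,\omega\rangle=\omega$. These imply that $\kappa$ is surjective. Conversely, given the two preceding conditions, they hold for all $x$ and $\omega$ in the image of $\kappa$.
* Relations (12) are equivalent to (13).

This classifies the antipodes.

Next, $\theta K=K$ if and only if $\theta$ induces a map on $L/K=A$. That map must send $n$ to $1\triangleleft t(n^*)=n^\dagger$. So $\theta K=K$ if and only if
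$$(n\triangleleft X)^\dagger=n^\dagger\triangleleft\theta X$$
for all $n\in A$ and all generators $X$. Note that $\dagger$ reverses products and exchanges the two evaluations.

For $X=s(a)$, the condition is automatic. For $X=t(a)$, $T(x,\omega)$ and $U(\omega,x)$, it reduces respectively to
$$(\kappa a)^\dagger=a^*,\qquad(\kappa\omega)^\dagger=\omega^*,\qquad(\kappa x)^\dagger=x^*.$$
These say that $\kappa$ is real. Finally,
$$n^\dagger\triangleleft\theta D_x=-\Upsilon\big(\langle x^\dagger,n^\dagger\omega_i\rangle x_i\big)=-\Upsilon\big((nx)^\dagger\big).$$
So the condition for $X=D_x$ says that $\Upsilon$ commutes with $\dagger$. ∎

### Proof of Theorem 3(2)

Necessity follows from (1). Conversely, let $\kappa$ be real and let $\Upsilon$ be a $\kappa$-divergence. The second rule in (13) can be written as
$$\Upsilon(a^\dagger x)=a^\dagger\Upsilon(x)+\langle(da)^\dagger,x\rangle .$$
So $\dagger$ interchanges the two rules, and $\Upsilon'(x)=\Upsilon(x^\dagger)^\dagger$ is again a $\kappa$-divergence. The average $(\Upsilon+\Upsilon')/2$ is a $\kappa$-divergence commuting with $\dagger$. ∎

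### Proof of Theorem 3(3)

If $da=\vartheta a-a\vartheta$ with $\vartheta\in\Omega$, then $\Upsilon(x)=\langle\vartheta,x\rangle-\langle x,\vartheta\rangle$ satisfies (13) with $\kappa=\mathrm{id}$. The finite-dimensional case is Corollary 6.

In the last case, covariance means that $\Omega$ and $\mathfrak X$ are right comodules, and that the actions, the evaluations and $d$ are colinear. Let $\psi$ be the Haar state, which is faithful and colinear on $A$. The isotypic components $A_\pi$ are finite-dimensional, and they are mutually orthogonal for the inner product $\psi(a^*b)$. So the functionals $\psi(a\,\cdot)$ are exactly those that vanish on all but finitely many $A_\pi$.

The generators of $L$ send $b\in A$ to $ab$, $ba$, $\langle x,b\omega\rangle$, $\langle\omega b,x\rangle$ and $\langle x,db\rangle$. Thus, for a generator $X$ and $a'\in A$,
$$\psi(a'(X\triangleright b))=F(v\otimes b\otimes w),$$
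where $v,w$ lie in finite-dimensional comodules $V,W$ and $F:V\otimes A\otimes W\to\mathbb C$ is colinear. By duality, the trivial comodule occurs in $V\otimes\pi\otimes W$ for only finitely many irreducible $\pi$. So this functional vanishes on all but finitely many $A_\pi$, and Corollary 6 applies. ∎

### Proof of Theorem 3(4)

Let $q=e^{2\pi i/3}$ and
$$A=\{(f,h)\in\mathbb C[z]\times\mathbb C[w]:\ f(\xi)=h(\xi^{-1})\text{ whenever }\xi^3=1\}.$$
This is the coordinate ring of two lines glued at three points. Its units are the nonzero constants, and its total ring of fractions is $F=\mathbb C(z)\times\mathbb C(w)$. Let $*$ conjugate coefficients, and let $\alpha$ be the automorphism $z\mapsto qz$, $w\mapsto q^{-1}w$. Both preserve $A$, and $*\alpha*=\alpha^{-1}$.

Let $I\subset A$ be the ideal of the two origins. These are smooth points, so $I$ is invertible. It is generated by $a_1=(z,w^2)$ and $a_2=(z^2,w)$, which satisfy $\alpha a_j=q^ja_j$. Hence $I$ is also the ideal generated by all the elements $\alpha a-a$.

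Form the skew Laurent algebra $F[\vartheta^{\pm1}]$, with $\vartheta f=\alpha(f)\vartheta$ and $\vartheta^*=-\vartheta$. Put
$$\Omega=I\vartheta,\qquad\mathfrak X=\vartheta^{-1}I^{-1},\qquad da=\vartheta a-a\vartheta=(\alpha a-a)\vartheta .$$
This is a \*-calculus with $\Omega=A\,dA$. Since $\Omega\mathfrak X=\mathfrak X\Omega=A$, multiplication gives a \*-compatible pivotal structure.

Suppose that $\kappa$ is a symmetry and $\Upsilon$ is a $\kappa$-divergence. Compatibility with the left action and bijectivity give $\kappa(m\vartheta)=c\,\kappa(m)\vartheta$ for some $c\in F^\times$ with $c\,\kappa(I)=I$. Compatibility with the right action gives $\kappa\alpha=\alpha\kappa$. Hence $\kappa(I)=I$. Since $I$ is invertible, $c$ is a unit of $A$, and so a constant. Therefore $\kappa(da)=c\,d(\kappa a)$, and (13) becomes
$$\Upsilon(xa)=\Upsilon(x)a+x\,da,\qquad\Upsilon(ax)=a\Upsilon(x)+c\,(da)\,x .$$

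The map $x\mapsto c\,\vartheta x-x\vartheta$ is an $F$-valued solution of these equations. It is the only one. Indeed, the difference of two solutions is a bimodule map $\mathfrak X\to F$. Such a map vanishes, because $xa_1=q^{-1}a_1x$ for $x\in\mathfrak X$, while $a_1$ is central and invertible in $F$.

Since $\Upsilon$ takes values in $A$, we conclude that
$$cm-\alpha^{-1}(m)=\Upsilon(\vartheta^{-1}m)\in A\qquad\text{for all }m\in I^{-1}.$$
Taking $m$ with a simple pole at $z=0$ gives $c=q$. Taking $m$ with a simple pole at $w=0$ gives $c=q^{-1}$. This is a contradiction, so by (1) there is no antipode. ∎
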